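\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}

\begin{document}
\title{Sharp bounds for some maximal multipliers in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order, in the number $N$ of frequencies, of the $L^p$ norm of Bourgain's maximal multiplier with weights of bounded $r$-variation, for all $1<p<\infty$ and $2\le r<\infty$. The frequencies need not be separated. We also show that the best constant in Bourgain's $L^2$ inequality has order $\log N$.
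\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R$ have at most $N$ points, $N\ge3$. For $k\in\Z$, let $R_k$ be the union of the intervals of length $2^k$ centered at these points. We write $e(x)=e^{2\pi ix}$, $T_m$ for the operator with Fourier multiplier $m$, and $S_U=T_{1_U}$. Bourgain proved the following inequality.

\begin{theorem}[\cite{Bo}]\label{bour}
For $f\in L^2(\R)$,
$$\|\sup_k|S_{R_k}f|\|_2\lesssim(\log N)^2\|f\|_2.$$
\end{theorem}

By \cite{BKO}, the constant is at least of order $(\log N)^{1/4}$. Applications to the return times theorem led to weighted versions \cite{DLTT}, \cite{D}, in which the size of the weights is measured by
$$\|x_k\|_{V^r}=\sup_k|x_k|+\|x_k\|_{\tilde V^r},\qquad \|x_k\|_{\tilde V^r}=\sup_{k_0<\dots<k_M}\Big(\sum_{j}|x_{k_j}-x_{k_{j-1}}|^r\Big)^{1/r}.$$
The same notation is used for $\ell^2$-valued sequences, and $V^\infty$ is the supremum norm. We work with the following class of multipliers.

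\begin{definition}
A sequence $(m_k)_{k\in\Z}$ is \emph{$r$-admissible} for $\Lambda$ if, for all $k\in\Z$, $\lambda\in\Lambda$ and $h>0$,
\begin{itemize}
\item[(a)] $m_k(\xi)=0$ when $d(\xi):=\operatorname{dist}(\xi,\Lambda)>2^k$;
\item[(b)] the total variation of $m_k$ on $[\lambda-h,\lambda+h]$ is at most $2^{-k}h$;
\item[(c)] $\|m_k(\lambda)\|_{V^r_k}\le1$.
\end{itemize}
It is \emph{Lipschitz} if, in addition, each $m_k$ is $2^{-k}$-Lipschitz on $\R$.
\end{definition}

Put $\Delta_k=T_{m_k}$, and let $C_{p,r,q}(N)$ be the best constant in
$$\big\|\|\Delta_kf\|_{V^q_k}\big\|_p\le C_{p,r,q}(N)\|f\|_p,$$
over all $\Lambda$ with at most $N$ points and all $r$-admissible sequences.

After normalization, the weighted sums $\sum_\omega w_\omega m_\omega$ of smooth bumps in \cite{D}, and their dyadic versions in \cite{NOT}, are admissible and Lipschitz. The sequence $1_{R_k}/12$ is $1$-admissible. Thus the best $L^p$ constant $C^\circ_p(N)$ for the operator in Theorem \ref{bour} satisfies $C_p^\circ(N)\lesssim C_{p,r,q}(N)$.

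We recall what is known for smooth multipliers and $r>2$. Assuming that $2^k$ is small compared with the gaps of $\Lambda$, Demeter \cite[Theorem 1.5]{D} bounded the maximal function by $N^{1/p-1/r+\epsilon}$ for $1<p<2$. He also gave the bound $N^{1/2-2/(pr)+\epsilon}$ for $p>2$. Krause's weak type estimate for Demeter's square function \cite[\S3]{Kr1} removes the $\epsilon$ when $p<2$, under the same separation. For arbitrary $\Lambda$ and $1<p\le2<r<q$, Nazarov, Oberlin and Thiele \cite{NOT} obtained
$$(\log N)\,N^{(\frac12-\frac1r)\frac q{q-2}+\frac1p-\frac12},$$
with $(\log N)N^{1/p-1/r}$ for the maximal function; see also \cite{O}. Without weights, \cite{Kr1} bounds the $q$-variation by $(\log N)^3$ on $L^2$ and by $N^{1/2}(\log N)^3$ from $L^1$ to $L^{1,\infty}$. Further variational forms of Theorem \ref{bour} are in \cite{Z1}, \cite{DOP} and \cite{Kr2}.

Our main result gives the exact order for every $p$.

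\begin{theorem}\label{main}
Let $1<p<\infty$ and $2<r<q\le\infty$. Then $C_{p,r,q}(N)\sim A_{p,r}(N)$, where
$$A_{p,r}(N)=\begin{cases}
N^{1/p-1/r},&1<p\le2,\\
N^{1/2-1/r},&2\le p<r,\\
N^{1/2-1/p}(\log 2N)^{1/p},&p=r,\\
N^{1/2-1/p},&p>r.
\end{cases}$$
For Lipschitz sequences, the best $L^1\to L^{1,\infty}$ constant has order $N^{1-1/r}$. The lower bounds already hold for the maximal function, with separated frequencies and smooth multipliers.
\end{theorem}

The second result covers the remaining values of $r$, and with them Bourgain's operator.

\begin{theorem}\label{second}
Let $1\le r\le2<q\le\infty$, and let $C$ be either $C_{p,r,q}(N)$ or $C_p^\circ(N)$. Then $C\sim N^{1/2-1/p}$ for $2<p<\infty$, and $C\sim\log N$ for $p=2$. For $1<p<2$,
$$N^{1/p-1/2}\frac{\log N}{\log\log N}\lesssim C\lesssim N^{1/p-1/2}\log N,$$
and $C_{p,2,q}(N)\sim N^{1/p-1/2}\log N$.
\end{theorem}

Thus one case is not completely settled. When $p<2$, a factor $\log\log N$ separates our bounds for $r<2$ and for $C_p^\circ$. The lower bound at $p=2$ is a direct combination of \cite{BKO} with a theorem of Karagulyan \cite{Ka}.

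Implicit constants depend only on $p,r,q$.

\section{What one can hope for}

In this section we prove the lower bounds, and we may take $N$ large. All examples come from trigonometric polynomials. Part (ii) below uses the idea of \cite{BKO}.

\begin{lemma}\label{transfer}
Let $P=\sum_{j}a_je(\xi_j\cdot x)$ be a nonzero polynomial on $\T^d$ with at most $N$ distinct frequencies $\xi_1,\xi_2,\dots$. For a finite array $w$, put $P_w^*=\max_l|\sum_jw_{l,j}a_je(\xi_j\cdot x)|$.
\begin{itemize}
\item[(i)] If $\|w_{l,j}\|_{V^r_l}\lesssim1$ for all $j$, then $C_{p,r,\infty}(N)\gtrsim\|P^*_w\|_p/\|P\|_p$.
\item[(ii)] If $w_{l,j}=u_j1_{j\le l}$ with $|u_j|\le1$, then $C^\circ_p(N)\gtrsim\|P^*_w\|_p/\|P\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Restricting to $(x,Mx,\dots,M^{d-1}x)$ and letting $M\to\infty$ reduces us to $d=1$. Fix a nonzero Schwartz function $\eta$ with compact spectrum, and let $f(x)=P(x)\eta(\epsilon x)$. It suffices to find an operator whose maximal function is $\gtrsim|\eta(\epsilon x)|P_w^*(x)$ for all small $\epsilon$. Letting $\epsilon\to0$ then gives the ratio of the periodic norms.

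For (i), take $\Lambda=\{\xi_j\}$. When $k=-10-l$, let $m_k$ be a small constant times $\sum_jw_{l,j}\chi(2^{-k}(\cdot-\xi_j))$, where $\chi$ is smooth, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Let $m_k=0$ for all other $k$.

For (ii), split $u_j$ into four nonnegative parts and write each part $u$ as $\int_0^11_{u>s}\,ds$. At the cost of a factor $4$, we may then assume $u_j\in\{0,1\}$. Put $k_j=j-N-10$ and $\Lambda=\{\xi_j+\frac382^{k_j}:u_j=1\}$. Then $\xi_j$ is interior to $R_{k_l}$ if $u_j=1$ and $j\le l$, and exterior to it otherwise.
\end{proof}

Let $M=2^L\in(N/4,N/2]$, and let $K(x)=\sum_{|n|<M}(1-|n|/M)e(nx)$ be the Fej\'er kernel. Recall that
$$K\ge0,\qquad K(0)=M=\sum_{j=0}^{M-1}K(x-j/M),\qquad \|K\|_p\sim M^{1-1/p}.$$
The Rudin--Shapiro signs $\varepsilon_j$ \cite{Ru} satisfy, for every interval $I$ of nonnegative integers,
\begin{equation}\label{RS}
\Big|\sum_{j\in I}\varepsilon_je(jx)\Big|\lesssim|I|^{1/2}.
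\end{equation}
Put $\mathcal R(x)=\sum_{|n|<M}\varepsilon_{n+M}e(nx)$.

\begin{proposition}
The lower bounds in Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
For $|n|<M$ and $0\le t\le1$, let
$$v_n(t)=\sum_{i=0}^{L-1}2^{-i/r}e(-n2^i(1+t)/M).$$
Then $|v_n(t)-v_n(s)|\lesssim\sum_i2^{-i/r}\min(1,2^i|t-s|)\lesssim|t-s|^{1/r}$, so $\|v_n\|_{V^r}\lesssim1$. Each $x\in[1/M,1)$ has the form $2^i(1+t)/M$. For this $t$, positivity of $K$ gives
$$\sum_nv_n(t)\widehat K(n)e(nx)\ge2^{-i/r}K(0)\ge M^{1-1/r}x^{-1/r}.$$
By continuity, finitely many values of $t$ give half this bound for all such $x$.

Apply Lemma \ref{transfer}(i) to $P=K$ with the weights $v_n$. This gives $M^{1/p-1/r}$. Since $\|K\|_1=1$, the same test function gives $M^{1-1/r}$ for the weak type constant. Next apply the lemma to $P=\mathcal R$ with the weights $\varepsilon_{n+M}\widehat K(n)v_n$. This gives $M^{1/2-1/r}\|x^{-1/r}\|_{L^p(1/M,1)}$, which is $\sim A_{p,r}(N)$ for $p\ge2$.
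\end{proof}

We turn to Theorem \ref{second}. For $p>2$, use Lemma \ref{transfer}(ii) with $P=\mathcal R$ and $u_n=\varepsilon_{n+M}\widehat K(n)$. The last partial sum is $K$, so $C_p^\circ(N)\gtrsim N^{1/2-1/p}$. For $p=2$, \cite[Theorem 1.1]{Ka} gives an ordering of $e(x),\dots,e(Nx)$ whose maximal partial sum operator has $L^2$ norm $\gtrsim\log N$. Hence $C_2^\circ(N)\gtrsim\log N$.

Two bounds for $p<2$ remain. The first uses the logarithmic profile of Menshov's classical example.

\begin{proposition}
If $1<p\le2$, then $C_{p,2,\infty}(N)\gtrsim N^{1/p-1/2}\log N$.
\end{proposition}

\begin{proof}
Let $\rho(j)=\sum_{i=0}^L(1-2^{-i}|j|)_+$, and for $0\le l<M$ put
$$w_{l,n}=M^{-1/2}\sum_{j=0}^{M-1}\varepsilon_j\rho(j-l)e(-nj/M).$$
The $i$th term of $\rho$ is an average of indicators of intervals of length $O(2^i)$. Shifting it by one changes it by $2^{-i}$ times a difference of two such indicators. So \eqref{RS} gives $|w_{l,n}|\lesssim1$ and
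$$|w_{l,n}-w_{l',n}|\lesssim M^{-1/2}\sum_i\min(2^{i/2},2^{-i/2}|l-l'|)\lesssim(|l-l'|/M)^{1/2}.$$
Therefore $\|w_{l,n}\|_{V^2_l}\lesssim1$. Moreover,
$$\sum_nw_{l,n}\widehat K(n)e(nx)=M^{-1/2}\sum_j\varepsilon_j\rho(j-l)K(x-j/M).$$
If $|x-l/M|\le c/M$, then $K(x-l/M)\ge3M/4$, and the other translates of $K$ sum to at most $M/4$. Since $0\le\rho\le\rho(0)=L+1$, we get $K_w^*\ge M^{1/2}L/2$ on a set of measure $2c$. Now apply Lemma \ref{transfer}(i).
\end{proof}

The last example is built from lines in finite planes. Lewko \cite[\S4.1]{Le} uses a related lexicographic construction for the Walsh system, which gives $\sqrt{\log N}$ on a set of fixed measure.

\begin{proposition}\label{planes}
If $1<p<2$, then $C_p^\circ(N)\gtrsim N^{1/p-1/2}\log N/\log\log N$.
\end{proposition}

\begin{proof}
Let $Q_1,\dots,Q_n$ be the first $n$ primes above $2n$, and let $Q$ be their product. As $Q_j\lesssim n^2$, we can choose $n\sim\log N/\log\log N$ with $Q^2\le N$. For $0\le a<Q_j$, define on $\Z_{Q_j}^2$
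$$h_{j,a}(u,v)=e\Big(\frac a{Q_j}\Big)\Big(1_{v=au}-\frac1{Q_j}\Big)=\frac{e(a/Q_j)}{Q_j}\sum_{s=1}^{Q_j-1}e\Big(\frac{s(v-au)}{Q_j}\Big).$$
For fixed $j$ these functions have disjoint spectra. So do the tensor products $H_a=\prod_jh_{j,a_j}$ on $\prod_j\Z_{Q_j}^2\cong\Z_Q^2$, and their nonzero Fourier coefficients have modulus $1/Q$. Order the indices $a=(a_1,\dots,a_n)$ lexicographically, and put $H^*=\max_b|\sum_{a<b}H_a|$.

Consider a point at which every $u_j\ne0$. Such points have density $\prod_j(1-1/Q_j)\ge\frac12$. Let $b_j\in[0,Q_j)$ represent $v_j/u_j$, and let $z_j=e(b_j/Q_j)$. Then
$$\sum_ah_{j,a}=z_j,\qquad h_{j,b_j}=\Big(1-\frac1{Q_j}\Big)z_j,\qquad \sum_{a<b_j}h_{j,a}=\sigma_jz_j,$$
where $\sigma_j=-Q_j^{-1}\sum_{s=1}^{b_j}e(-s/Q_j)$. Summing the series,
$$\operatorname{Im}\sigma_j=\frac{\cos(\pi/Q_j)-\cos((2b_j+1)\pi/Q_j)}{2Q_j\sin(\pi/Q_j)}\ge0.$$
The average of this over $b_j$ is $\cot(\pi/Q_j)/(2Q_j)\gtrsim1$. Grouping the indices $a<b$ by the first place at which they differ from $b$, we find
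$$\Big|\sum_{a<b}H_a\Big|=\Big|\sum_j\sigma_j\prod_{i<j}\Big(1-\frac1{Q_i}\Big)\Big|\ge\frac12\sum_j\operatorname{Im}\sigma_j.$$
Each $b_j$ is uniformly distributed on the points considered. Hence $H^*$ has average $\gtrsim n$ on $\Z_Q^2$.

Identify $\Z_Q^2$ with the grid of mesh $1/Q$ in $\T^2$, and extend $H_a$ to a polynomial with frequencies in $[0,Q)^2$. A de la Vall\'ee Poussin kernel $\mathcal D$ of order $Q$ reproduces these polynomials, so $H^*\le H^**|\mathcal D|$. Every translate of $|\mathcal D|$ has average $O(1)$ on the grid. It follows that
\begin{equation}\label{Hstar}
\|H^*\|_{L^1(\T^2)}\gtrsim n.
\end{equation}

Finally, let $J=\lfloor N/Q^2\rfloor$. Let $P$ be the Dirichlet kernel on $\T^3$ with spectrum $[0,Q)^2\times[0,J)$, so that $\|P\|_p\sim N^{1-1/p}$. The functions
$$QH_a(x_1,x_2)\sum_{0\le j<J}\varepsilon_je(jx_3)$$
have unimodular coefficients, and disjoint spectra inside that of $P$. By \eqref{RS} and Parseval, the last factor has $L^1$ norm $\gtrsim J^{1/2}$. Order the frequencies block by block. Lemma \ref{transfer}(ii) then gives $C_p^\circ(N)\gtrsim nQJ^{1/2}N^{1/p-1}\sim nN^{1/p-1/2}$.
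\end{proof}

\begin{remark}
Karagulyan \cite[\S1]{Ka} asks whether every ordering of $e(x),\dots,e(Nx)$ has a maximal operator of weak $L^2$ norm $O(\sqrt{\log N})$. The answer is no. Indeed $\|\sum_aH_a\|_2\le1$, and $H^*$ is $O(Q^2)$-Lipschitz, so \eqref{Hstar} survives restriction to $(x,Q^3x)$. Choosing $n$ with $Q^4\le N$ gives an ordering with weak $L^2$ norm $\gtrsim\log N/\log\log N$.
\end{remark}

We now describe the upper bounds. The logarithm in \cite{DLTT} and \cite{NOT} comes from a Rademacher--Menshov decomposition of the set of scales, all of whose levels receive the same bound. For Theorem \ref{main} we decompose the set of frequencies instead, in such a way that the bounds decay geometrically. Each piece has separated frequencies, and is treated by a weak $L^r$ estimate for exponential sums.

From now on we may assume that $q<\infty$ and, by monotone convergence, that $m_k=0$ for $|k|>k_*$. No constant will depend on $k_*$.

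\section{A variational inequality for one frequency}

We will use three elementary inequalities, valid for $r\ge2$:
$$\|a_kb_k\|_{V^r}\lesssim\|a_k\|_{V^r}\|b_k\|_{V^r},\qquad \|(c_{k,n})_n\|_{V^r_k(\ell^2)}\lesssim\Big(\sum_n\|c_{k,n}\|_{V^r_k}^2\Big)^{1/2},$$
and, if $x_k$ vanishes outside the disjoint intervals $I_j\subset\Z$,
\begin{equation}\label{blocks}
\|x_k\|_{V^r}\lesssim\Big(\sum_j\|x_k\|_{V^r(I_j)}^r\Big)^{1/r}.
\end{equation}
In particular $\|x_k\|_{V^r}\lesssim\|x_k\|_{\ell^2}$.

Call $m$ a \emph{Marcinkiewicz multiplier at $\lambda$} if its supremum, and its variation on each interval $\lambda\pm[h,2h]$, are $O(1)$. We need the following known results, in which $v$ is an $A_2$ weight.
\begin{itemize}
\item[(K)] Marcinkiewicz multipliers are bounded on $L^2(v)$ \cite{Ku}.
\item[(V)] For $r>2$, the $V^r$ norm in $t>0$ of the averages $\frac1{2t}\int_{-t}^tg(x+y)\,dy$ is bounded on $L^2(v)$ \cite{MTX}.
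\item[(E)] Operators $\mathcal V_n$ that are uniformly bounded on $L^2(v)$, in terms of the $A_2$ constant of $v$, satisfy $\|(\sum|\mathcal V_ng_n|^2)^{1/2}\|_p\lesssim\|(\sum|g_n|^2)^{1/2}\|_p$ for $1<p<\infty$. This follows by extrapolation \cite{GR}.
\item[(R)] For disjoint intervals $J$ and $2\le p<\infty$, $\|(\sum_J|S_Jf|^2)^{1/2}\|_p\lesssim\|f\|_p$ \cite{RdF}.
\end{itemize}

\begin{lemma}\label{one}
Let $r>2$, let $(m_k)$ be $r$-admissible, and let $\lambda\in\Lambda$. Let $U_k\subset[\lambda-2^{k+1},\lambda+2^{k+1}]$ be increasing intervals with $\lambda$ in their interior. Suppose that each interval $\lambda\pm[h,2h]$ contains $O(1)$ distinct endpoints of the $U_k$. Then, for $v\in A_2$,
$$\big\|\|T_{m_k1_{U_k}}g\|_{V^r_k}\big\|_{L^2(v)}\lesssim_v\|g\|_{L^2(v)},$$
with a constant depending on $v$ only through its $A_2$ constant.
\end{lemma}

\begin{proof}
Take $\lambda=0$ and put $\mu_k=(m_k-m_k(0))1_{U_k}$. On $\pm[h,2h]$, the supremum and the variation of $\mu_k$ are $O(2^{-k}h)$, and they vanish if $h>2^{k+1}$. So $\sum_k\pm\mu_k$ is a Marcinkiewicz multiplier. By (K) and Khintchine's inequality, $(\sum_k|T_{\mu_k}g|^2)^{1/2}$ is bounded on $L^2(v)$.

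By (c), it remains to treat $S_{U_k}g$. By symmetry we consider only $U_k\cap[0,\infty)=[0,\beta_k]$. Let $\phi$ be an even Schwartz function with $\widehat\phi=1$ on $[-\frac12,\frac12]$ and $\widehat\phi=0$ outside $[-1,1]$. Then
$$1_{[0,\beta]}(\xi)-1_{[0,\infty)}(\xi)\widehat\phi(\xi/\beta)$$
is supported in $[\beta/2,\beta]$ and has variation $O(1)$. Signed sums of these functions, over the distinct values $\beta$ of $\beta_k$, are Marcinkiewicz multipliers. They are handled as above.

We are left with the variation of the dilates of $\phi$ acting on $S_{[0,\infty)}g$. Since $\phi=-\int_0^\infty1_{[-s,s]}\phi'(s)\,ds$ and $\int_0^\infty s|\phi'(s)|\,ds<\infty$, this is controlled by (V) and (K).
\end{proof}

\section{Interlude on exponential sums}

In this section $\lambda_1,\dots,\lambda_N$ lie in distinct intervals $[l,l+1)$, $l\in\Z$, and we allow any $N\ge1$. For $a\in\ell^2(N)$, the sum $P_a(y)=\sum_na_ne(\lambda_ny)$ has $L^2$ norm $O(|a|)$ on each unit interval, and $|P_a|\le N^{1/2}|a|$. For a finite sequence $c=(c_k)$ in $\ell^2(N)$, define
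$$X_c(y)=\|P_{c_k}(y)\|_{V^q_k},\qquad \Gamma_p(c)=\sup_x\|X_c\|_{L^p[x,x+1]}.$$
Note that $\Gamma_p$ is a seminorm. If $c$ is a step sequence with successive values $a^1,a^2,\dots$, then $X_c\lesssim(\sum_j|P_{a^j}|^q)^{1/q}$. Consequently
\begin{equation}\label{step}
\Gamma_s(c)\lesssim N^{1/2-1/s}\Big(\sum_j|a^j|^s\Big)^{1/s},\qquad 2\le s\le q.
\end{equation}

The next lemma sharpens \cite[Lemma 3.2]{NOT}. The chaining goes back to \cite{Bo}, and the decomposition into steps to \cite{CRS}.

\begin{lemma}\label{local}
If $2\le p<\infty$ and $2<r<q$, then $\Gamma_p(c)\lesssim A_{p,r}(N)\|c\|_{V^r(\ell^2)}$.
\end{lemma}

\begin{proof}
Let $\|c\|_{V^r(\ell^2)}=1$ and fix $i\ge0$. Let $\tau_0$ be the first index, and let $\tau_{j+1}$ be the first $k>\tau_j$ with $|c_k-c_{\tau_j}|>2^{-i/r}$. Put $u^i_k=c_{\tau_j}$ for $\tau_j\le k<\tau_{j+1}$, and $u^{-1}=0$. Then $u^i-u^{i-1}$ has $O(2^i)$ steps, with values $O(2^{-i/r})$, and $u^i=c$ for large $i$.

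Apply \eqref{step} with $s=2$ and $s=q$, and sum the geometric series. For $m\ge0$ this gives
$$\Gamma_2(u^m)\lesssim2^{m(1/2-1/r)},\qquad \Gamma_q(c-u^m)\lesssim N^{1/2-1/q}2^{m(1/q-1/r)}.$$
Take $\alpha=N^{1/2}2^{-m/r}$ and use Chebyshev's inequality on both parts. On any unit interval,
$$|\{X_c>\alpha\}|\lesssim2^m/N=N^{r/2-1}\alpha^{-r}.$$
Since $X_c\le N^{1/2}$ everywhere, we conclude that
$$\Gamma_p(c)^p\lesssim\int_0^{N^{1/2}}\alpha^{p-1}\min(1,N^{r/2-1}\alpha^{-r})\,d\alpha\sim A_{p,r}(N)^p.\qedhere$$
\end{proof}

As in \cite{Bo} and \cite{D}, slowly varying coefficients can be frozen.

\begin{lemma}\label{freeze}
If the functions $c_{k,n}\in L^p(\R)$ have spectrum in $[-2,2]$, then
$$\Big\|\Big\|\sum_nc_{k,n}(x)e(\lambda_nx)\Big\|_{V^q_k}\Big\|_{L^p_x}\lesssim\|\Gamma_p(c(x))\|_{L^p_x}.$$
\end{lemma}

\begin{proof}
Let $\psi$ be a Schwartz function with $\widehat\psi=1$ on $[-2,2]$. Since $c=c*\psi$, the variation at the point $y$ is at most $\int X_{c(x)}(y)|\psi(y-x)|\,dx$. Its norm in $L^p[l,l+1]$ is therefore $\lesssim\int\Gamma_p(c(x))(1+|l-x|)^{-2}dx$. Apply H\"older's inequality and sum the $p$th powers over $l\in\Z$.
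\end{proof}

For Theorem \ref{second} we also need an unweighted estimate with a single logarithm. Its proof uses stopping times measured against the running maximum, a device from \cite{Z2}.

\begin{lemma}\label{onelog}
If $q>2$ and $g=(g_n)\in L^2(\R;\ell^2(N))$, then
$$\Big\|\Big\|\sum_ne(\lambda_nx)S_{[-2^k,2^k]}g_n(x)\Big\|_{V^q_{k\le0}}\Big\|_{L^2_x}\lesssim(\log2N)\|g\|_2.$$
\end{lemma}

\begin{proof}
Restrict $k$ to a finite interval. Let $\E_k$ be the conditional expectation on dyadic intervals of length $2^{-k}$. We have
$$\sum_k\|S_{[-2^k,2^k]}g-\E_kg\|_2^2\lesssim\|g\|_2^2.$$
This is proved in \cite[\S3]{JSW} for smooth cutoffs, and Plancherel's theorem handles the difference between smooth and sharp ones. By Lemma \ref{freeze} and \eqref{step} with $s=2$, it suffices to bound $\|\Gamma_2(c(x))\|_2$ for the martingale $c_k=\E_kg$.

Put $F_k=\max_{l\le k}|c_l|$ and $F=\max_kF_k$. For $i\ge0$, define $\tau_j$ and $u^i$ as in Lemma \ref{local}, but now with the condition $|c_k-c_{\tau_j}|>2^{1-i}F_k$. Then $|c_k-u_k^i|\le2^{1-i}F_k$. The sequence $u^0$ is constant, so $\|\Gamma_2(u^0)\|_2\lesssim\|g\|_2$. The $\tau_j$ are stopping times, so by orthogonality
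$$Z_i=\Big(\sum_j|c_{\tau_{j+1}}-c_{\tau_j}|^2\Big)^{1/2}\quad\text{satisfies}\quad\|Z_i\|_2\le\|g\|_2.$$

For $i\ge1$, the sequence $u^i-u^{i-1}$ vanishes on its first step. Every later step begins at a time $\tau$ at which $u^i$ or $u^{i-1}$ jumps by more than $2^{1-i}F_\tau$, and the value on that step is $O(2^{-i}F_\tau)$. So these values are $O(2^{-i}F)$ and have $\ell^2$ norm $O(Z_i+Z_{i-1})$. By \eqref{step} with $s=2$ and $s=q$,
$$\Gamma_2(u^i-u^{i-1})\lesssim\min\big(Z_i+Z_{i-1},\ N^{1/2}(2^{-i}F)^{1-2/q}(Z_i+Z_{i-1})^{2/q}\big).$$
By the inequalities of H\"older and Doob, the $L^2$ norm of the right side is $\lesssim\min(1,N^{1/2}2^{-i(1-2/q)})\|g\|_2$. Summing over $i$ finishes the proof.
\end{proof}

\section{Weak type and square function estimates}

We recall the decomposition of \cite[Theorem 1.1]{NOT}, in the normalization given by its proof. For $f\in L^1$ and $\alpha>0$, one has $f=g+\sum_Ib_I$, with disjoint intervals $I$ and
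$$\sum_I|I|\lesssim N^{1/2}\alpha^{-1}\|f\|_1,\qquad\|g\|_2^2\lesssim N^{1/2}\alpha\|f\|_1.$$
Here $\widehat{b_I}=0$ on $\Lambda$, and $b_I=f_I-g_I$, where $f_I$ and $g_I$ are supported in $3I$ and
$$\|f_I\|_1\lesssim N^{-1/2}\alpha|I|,\qquad\|g_I\|_2\lesssim\alpha|I|^{1/2}.$$
The next lemma follows the scheme of \cite{NOT} and \cite{Kr1}, but needs only one derivative.

\begin{lemma}\label{CZ}
Let $\mu_k$ be finitely many functions such that $|\mu_k|\lesssim1$, $\mu_k$ is $O(2^{-k})$-Lipschitz, and $\mu_k=0$ where $d>2^k$. Let $T$ be sublinear, with $|Tf|\lesssim\sum_k|T_{\mu_k}f|$ and $\|T\|_{2\to2}\le A$, where $A\ge1$. Then
$$\|T\|_{L^1\to L^{1,\infty}}\lesssim AN^{1/2},\qquad\|T\|_{p\to p}\lesssim AN^{1/p-1/2}\quad(1<p\le2).$$
\end{lemma}

\begin{proof}
The second bound follows from the first by interpolation. To estimate $|\{|Tf|>\gamma\}|$, take $\alpha=\gamma/A$. The function $g$ and the set $\bigcup10I$ then contribute $O(AN^{1/2}\|f\|_1/\gamma)$. So it suffices to prove
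$$\sum_k\|T_{\mu_k}b_I\|_{L^1(\R\setminus10I)}\lesssim\alpha|I|.$$
We may assume that $I$ is centered at $0$ and $|I|\sim1$. Write $b=b_I$.

Let $k\le0$. Cover the support of $\mu_k$ by at most $N$ intervals $J=[\lambda-2^k,\lambda+2^k]$, $\lambda\in\Lambda$, with overlap at most two. Then
$$\sum_J\int_J|\widehat b\,'|^2\lesssim N2^k\|f_I\|_1^2+\|g_I\|_2^2\lesssim\alpha^2.$$
Since $\widehat b(\lambda)=0$, we also have $\int_J|\widehat b|^2\lesssim2^{2k}\int_J|\widehat b\,'|^2$. Thus $\|\mu_k\widehat b\|_2\lesssim2^k\alpha$ and $\|(\mu_k\widehat b)'\|_2\lesssim\alpha$. The inequality $\|h\|_1^2\lesssim\|\widehat h\|_2\|\widehat h'\|_2$ gives $\|T_{\mu_k}b\|_1\lesssim2^{k/2}\alpha$.

Let $k>0$. Let $\kappa$ be the kernel of $T_{\mu_k}$, and put $\tilde\kappa(x)=x\kappa(x)$. Since $\|\tilde\kappa\|_2\lesssim N^{1/2}2^{-k/2}$, Cauchy--Schwarz bounds the contribution of $f_I$ by $O(2^{-k/2}\alpha)$. For $x\notin10I$, expanding $(x-y)^{-1}$ gives
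$$\kappa*g_I(x)=\sum_{j\ge0}x^{-j-1}\,\tilde\kappa*(y^jg_I)(x).$$
Convolution with $\tilde\kappa$ has $L^2$ norm $O(2^{-k})$. So the $j$th term has norm $\lesssim(3/10)^j2^{-k}\alpha$ in $L^1(\R\setminus10I)$. All these bounds are summable.
\end{proof}

The following consequence is due to Krause \cite[\S4]{Kr1}.

\begin{corollary}\label{SQ}
For $N$ disjoint intervals $J$ and $1<p\le2$,
$$\Big\|\Big(\sum_J|S_Jf|^2\Big)^{1/2}\Big\|_p\lesssim N^{1/p-1/2}\|f\|_p.$$
\end{corollary}

\begin{proof}
Let $\Lambda$ be the set of endpoints and $m=\sum_J\pm1_J$. Put $\mu_k=m\,\theta(2^{-k}d)$, where $\theta\ge0$ is smooth, supported in $[\frac14,1]$, and $\sum_k\theta(2^{-k}t)=1$ for $t>0$. Apply Lemma \ref{CZ} with $A=1$ to finite sums of the $T_{\mu_k}$. Then pass to the limit and use Khintchine's inequality.
\end{proof}

For $\lambda\in\Lambda$, let $W_\lambda$ be the interval of points whose nearest element of $\Lambda$ is $\lambda$, with ties broken to the right. These intervals partition $\R$.

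\begin{proposition}\label{below}
For $1<p<2$, $r\ge1$ and $q>2$,
$$C_{p,r,q}(N)\lesssim N^{1/p-1/2}C_{2,r,q}(N).$$
For Lipschitz sequences, the weak type $(1,1)$ constant is $\lesssim N^{1/2}C_{2,r,q}(N)$.
\end{proposition}

\begin{proof}
For Lipschitz sequences, both bounds follow from Lemma \ref{CZ}.

In general, (b) shows that $m_k|_\Lambda$ is $2^{-k}$-Lipschitz. Extend it linearly across the gaps of $\Lambda$, and by constants beyond the extreme points. Then multiply by $(1-2^{-k}d)_+$. The result $\tilde m_k$ is a bounded multiple of a Lipschitz admissible sequence.

The difference $\mu_k=m_k-\tilde m_k$ vanishes on $\Lambda$, and satisfies (a) and (b) up to a constant. Let $\mu=\sum_k\pm\mu_k$. As in Lemma \ref{one}, $\mu1_{W_\lambda}$ is a Marcinkiewicz multiplier at $\lambda$. We use the dual of (R), then (K) and (E), then Corollary \ref{SQ}:
$$\|T_\mu f\|_p\lesssim\Big\|\Big(\sum_\lambda|T_{\mu1_{W_\lambda}}f|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_\lambda|S_{W_\lambda}f|^2\Big)^{1/2}\Big\|_p\lesssim N^{1/p-1/2}\|f\|_p.$$
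By Khintchine's inequality, $(\sum_k|T_{\mu_k}f|^2)^{1/2}$ obeys the same bound, and it dominates the $V^q$ norm.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{below}, it remains to prove the upper bound for $p\ge2$. Write $A=A_{p,r}$ and $\gamma=\frac12-\frac1{\max(p,r)}>0$. Then
\begin{equation}\label{growth}
A(M')\le(M'/M)^\gamma A(M),\qquad1\le M'\le M.
\end{equation}

\emph{Step 1: cells.} For a dyadic interval $\omega$ that meets $\Lambda$, let $W(\omega)$ be the interval $\bigcup_{\lambda\in\omega\cap\Lambda}W_\lambda$. For each $k$, the cells $W(\omega)$ with $|\omega|=2^k$ partition $\R$.

Fix $\lambda\in\Lambda$, and let $\omega_k$ be the dyadic interval of length $2^k$ containing it. By (a),
$$m_k1_{W(\omega_k)}=m_k1_{U_k},\qquad U_k=W(\omega_k)\cap[\lambda-2^{k+1},\lambda+2^{k+1}].$$
We claim that Lemma \ref{one} applies to these intervals. Let $\lambda+\beta_k$ be the right endpoint of $W(\omega_k)$, and suppose $\beta_{k-1}<\beta_k$. Then $\lambda$ is in the left half of $\omega_k$, and the right half also meets $\Lambda$. It follows that $\beta_{k-1}<2^k$ and $\beta_k\ge2^{k-2}$. So both numbers can lie in $[h,2h]$ only if $h<2^k\le8h$. Hence $\beta_k$ takes at most four values in $[h,2h]$. The left endpoints are treated in the same way, which proves the claim.

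\emph{Step 2: chains.} Consider the dyadic intervals of length $2^k$, $|k|\le k_*$. Say that $\omega$ has \emph{rank} $j$ if $2^j\le\#(\omega\cap\Lambda)<2^{j+1}$. (This is a form of the heavy path decomposition of a tree.) Fix $j$, and let $\Omega_1,\dots,\Omega_M$ be the maximal intervals of rank $j$. They are disjoint, so $M\le2^{-j}N$. Write $|\Omega_n|=2^{t_n}$, and number them so that $t_1\ge\dots\ge t_M$.

Two intervals of rank $j$ inside $\Omega_n$ cannot be disjoint, since $\Omega_n$ contains fewer than $2^{j+1}$ points of $\Lambda$. So they form a chain $\omega_{k,n}$, $s_n\le k\le t_n$, with $|\omega_{k,n}|=2^k$. Choose $\lambda_n\in\Lambda$ in its smallest member. Put
$$F_{k,n}=T_{m_k1_{W(\omega_{k,n})}}f\quad(s_n\le k\le t_n),\qquad F_{k,n}=0\quad\text{otherwise}.$$
Then $\Delta_kf$ is the sum of $\sum_nF_{k,n}$ over all ranks. By \eqref{growth}, it is enough to show that
\begin{equation}\label{goal}
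\Big\|\Big\|\sum_{n=1}^MF_{k,n}\Big\|_{V^q_k}\Big\|_p\lesssim A(M)\|f\|_p.
\end{equation}

Let $Y_n=\|F_{k,n}\|_{V^r_k}$. The function $F_{k,n}$ depends only on $S_{W(\Omega_n)}f$, and the intervals $W(\Omega_n)$ are disjoint. Thus Lemma \ref{one}, (E) and (R) give
\begin{equation}\label{Y}
\Big\|\Big(\sum_nY_n^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
\end{equation}

\emph{Step 3: separated blocks.} We have $\{n:t_n\ge k\}=(0,\nu_k]$, with $\nu_k$ nonincreasing in $k$. By its binary expansion, $(0,\nu_k]$ is the disjoint union of those blocks
$$B=(2a2^i,(2a+1)2^i]\quad\text{for which}\quad(2a+1)2^i\le\nu_k<(2a+2)2^i.$$
A given block $B$ occurs for $k$ in an interval $I_B$, on which $k\le t_B:=\min_{n\in B}t_n$. For fixed $i$ the intervals $I_B$ are disjoint. With $G_B=\|\sum_{n\in B}F_{k,n}\|_{V^q(I_B)}$, inequality \eqref{blocks} yields
$$\Big\|\sum_nF_{k,n}\Big\|_{V^q_k}\lesssim\sum_{2^i\le M}\Big(\sum_{|B|=2^i}G_B^q\Big)^{1/q}.$$

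The points $\lambda_n$, $n\in B$, lie in distinct dyadic intervals of length $2^{t_B}$. For $k\in I_B$, the spectrum of $F_{k,n}$ is within $2^{t_B+1}$ of $\lambda_n$. After rescaling, Lemmas \ref{freeze} and \ref{local} therefore give
$$\|G_B\|_p\lesssim A(|B|)\Big\|\Big(\sum_{n\in B}Y_n^2\Big)^{1/2}\Big\|_p.$$
There are at most $2^{-i}M$ blocks of size $2^i$, and they are disjoint. Let $\delta=(\frac1q-\frac1p)_+$. By H\"older's inequality, $p\ge2$ and \eqref{Y},
$$\Big\|\Big(\sum_{|B|=2^i}G_B^q\Big)^{1/q}\Big\|_p\le(2^{-i}M)^\delta\Big(\sum_{|B|=2^i}\|G_B\|_p^p\Big)^{1/p}\lesssim(2^{-i}M)^\delta A(2^i)\|f\|_p.$$
Since $q>2$, we have $\delta<\gamma$. By \eqref{growth} the sum over $i$ is geometric, and \eqref{goal} follows.\qed

\section{Proof of Theorem \ref{second}}

For $p>2$, apply Theorem \ref{main} with an exponent $r'\in(2,\min(p,q))$ in place of $r$. For $p<2$ we have Proposition \ref{below}. So we only need to prove $C_{2,2,q}(N)\lesssim\log N$.

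Put $w_{k,\lambda}=m_k(\lambda)$. On $W_\lambda$, conditions (a) and (b) give
$$|m_k-w_{k,\lambda}1_{d\le2^k}|\le2^{-k}d\,1_{d\le2^k}.$$
The right side is bounded in $\ell^2_k$, so by Plancherel's theorem we may discard this error. Split each $W_\lambda$ at $\lambda$. By symmetry we keep only the right parts $J_\lambda$, and we denote their lengths by $\ell_\lambda\le\infty$. We must estimate
$$X_k=\sum_\lambda w_{k,\lambda}g_{k,\lambda},\qquad g_{k,\lambda}=S_{J_\lambda\cap[\lambda,\lambda+2^k]}f,\qquad|k|\le k_*.$$

Let $\epsilon=N^{-C}$, with $C$ large in terms of $q$. Partition the range of $k$ into intervals $B=[a,b]$ such that, for all $B$ and $\lambda$,
$$\|w_{k,\lambda}\|_{\tilde V^2(B)}\le\epsilon,\qquad\text{and either }\ell_\lambda\le2^a\text{ or }\ell_\lambda>2^b.$$
For each $\lambda$, a greedy choice achieves the first condition with at most $\epsilon^{-2}$ cuts, by (c). The second needs one more cut. So there are $L\lesssim N\epsilon^{-2}$ intervals. For $k\in B=[a,b]$, write
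$$X_k=X_a+\sum_\lambda(w_{k,\lambda}-w_{a,\lambda})g_{k,\lambda}+\sum_\lambda w_{a,\lambda}(g_{k,\lambda}-g_{a,\lambda})=:X_a+X_k'+X_k''.$$

For the first term we use the Rademacher--Menshov inequality in the form
$$\|x_j\|_{V^2(0\le j\le2^s)}\lesssim|x_0|+\sum_{i=0}^s\Big(\sum_j|x_{(j+1)2^i}-x_{j2^i}|^2\Big)^{1/2};$$
see \cite{LL}. Apply it to the $L$ functions $X_a$, repeating the last one if necessary. At each $\xi$, the multipliers defining $X_k$ have $V^2_k$ norm $O(1)$. So each level $i$ has $L^2$ norm $O(\|f\|_2)$. The total is $\lesssim(\log2L)\|f\|_2\lesssim(\log N)\|f\|_2$.

For the second term, \eqref{blocks} and the product inequality give
$$\|X_k'\|_{V^q}\lesssim L^{1/q}\epsilon\sum_\lambda\|g_{k,\lambda}\|_{V^q_k}.$$
By Lemma \ref{onelog} with one frequency, the $L^2$ norm of this is $\lesssim N^{1+1/q}\epsilon^{1-2/q}\|f\|_2$. This is $O(\|f\|_2)$ once $C$ is large.

In the third term, only those $\lambda$ with $\ell_\lambda>2^b$ contribute, and these points are $2^b$-separated. For them,
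$$g_{k,\lambda}-g_{a,\lambda}=S_{[\lambda-2^k,\lambda+2^k]}h_{B,\lambda},\qquad h_{B,\lambda}=S_{(\lambda+2^a,\lambda+2^b]}f.$$
Lemma \ref{onelog}, rescaled, gives
$$\big\|\|X_k''\|_{V^q(B)}\big\|_2^2\lesssim(\log N)^2\sum_\lambda\|h_{B,\lambda}\|_2^2.$$
The functions $h_{B,\lambda}$ have pairwise disjoint spectra as $B$ and $\lambda$ vary. Summing over $B$ and using \eqref{blocks} with $q>2$, we obtain $\|\|X_k''\|_{V^q}\|_2\lesssim(\log N)\|f\|_2$.\qed

\end{document}
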